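\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On singular curves of jumping lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curves of jumping lines of semistable rank two sheaves on the plane with $c_1=0$, $c_2=n$ form a projective variety, which for $n=4$ is the hypersurface of L\"uroth quartics. We prove that for every $n\ge4$ it meets the discriminant in exactly two components, and we determine their multiplicities and their degrees. We also construct families of such curves with up to $n-3$ nodes of prescribed types. Finally we show that the powers of the L\"uroth invariant have only the obvious factorizations modulo the discriminant.
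\end{abstract}

\section*{Introduction}

We work over $\C$; by the Lefschetz principle the three theorems below hold over every algebraically closed field of characteristic zero. Let $M_n$ be the moduli space of semistable rank two sheaves on $\PP^2$ with $c_1=0$, $c_2=n$. The stable bundles form a smooth, irreducible, dense open subset $M_n^\circ$ of dimension $4n-3$. A line $\ell$ is a \emph{jumping line of order} $k\ge1$ of a bundle $E$ if $E|_\ell\cong\cO(k)\oplus\cO(-k)$. The jumping lines are the points of a curve of degree $n$ in the dual plane, and this defines the \emph{Barth morphism}
\[
\beta\colon M_n\longrightarrow|\cO_{\PP^{2\vee}}(n)|.
\]
We denote its image by $\cB_n$ and call the members of $\cB_n$ \emph{Barth curves}. Le Potier and Tikhomirov \cite{PT} proved that $\beta$ is birational onto $\cB_n$ for $n\ge4$. Hence $\deg\cB_n$ is the Donaldson number $q_{4n-3}$ of the plane. These numbers are known; for instance $q_{13}=54$, $q_{17}=2540$, $q_{21}=233208$. The variety $\cB_4$ is the L\"uroth hypersurface, and $\cB_5$ is the variety of Darboux quintics, whose general member passes through the $15$ vertices of a complete hexalateral.

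Let $\Delta_n$ be the discriminant hypersurface, of degree $3(n-1)^2$. By \cite{PT}, $\cB_4\cap\Delta_4$ has two components, one of which has reduced degree $27\cdot15$. Ottaviani and Sernesi \cite[Theorem 0.1]{OS} completed the picture: this component is double, and the other is a transverse intersection of degree $27\cdot24$. We know of no corresponding result for any $n\ge5$. Our main theorem covers all degrees.

\begin{theorem}\label{main}
For every $n\ge4$ the intersection $\cB_n\cap\Delta_n$ has exactly two irreducible components $\cL_1$, $\cL_2$. The general curve of $\cL_i$ is a smooth point of $\cB_n$ and comes from a unique bundle. Its only singularity is a node, which is a jumping line of order $i$. Moreover:

(i) the intersection is transverse along $\cL_1$, and
\[\deg\cL_1=2(n-1)(n-2)\,q_{4n-3};\]

(ii) the intersection has multiplicity two along $\cL_2$, and
\[\deg\cL_2=\tfrac12(n^2-1)\,q_{4n-3}.\]
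\end{theorem}

Both components are taken with their reduced structure, so our $\cL_2$ is the $(\cL_2)_{red}$ of \cite{OS}. The two families of singular Darboux quintics thus have degrees $60960$ and $30480$. For $n=6$ the degrees are $9328320$ and $4081140$.

The local part of the theorem extends to several nodes. Let $V_{n,\delta}$ be the Severi variety of curves of degree $n$ with $\delta$ nodes and no other singularity.

\begin{theorem}\label{severi}
Let $n\ge4$ and $0\le j\le\delta\le n-3$. Then $\cB_n\cap V_{n,\delta}$ has an irreducible component of dimension $4n-3-\delta$ at whose general point $\cB_n$ is smooth and the intersection has multiplicity $2^j$. Exactly $j$ of the nodes of its general curve are jumping lines of order two.
\end{theorem}

For $\delta\ge2$ we do not prove that these $\delta+1$ components are the only ones, and we do not compute their degrees.

Our last result concerns quartics. Morley \cite{Mo} suggested that the L\"uroth invariant $L$ factors as $I_{24}I_{15}^2$ modulo the discriminant. This was disproved in \cite{OS}. The variant $I_{24}I_{30}$ proposed there was disproved by Basson, Lercier, Ritzenthaler and Sijsling \cite{BLRS}. Both proofs are computer calculations, with invariants of degree at most $15$ and $30$ respectively. We exclude such formulas in all degrees, without a computer.

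\begin{theorem}\label{morley}
Let $G$ be a homogeneous polynomial on the space of quartics such that $\{G=0\}\cap\Delta_4\subset\cB_4$. Then $G\equiv cL^a$ modulo the discriminant, for some $c\in\C^*$ and $a\ge0$. In particular neither $\cL_1$ nor $\cL_2$ is cut out on $\Delta_4$ by a hypersurface, even set-theoretically.
\end{theorem}

Theorems \ref{main} and \ref{severi} rest on an induction on $n$, which starts from the results of \cite{PT} and \cite{OS} on quartics. The idea of degenerating a Barth curve to the union of a line and a Barth curve of lower degree is taken from \cite{PT}. We carry it out in the normal form of Barth \cite{Ba}, allowing the curve to be nodal and the line to be tangent to it. Singular points of Barth curves were studied by Maruyama \cite{Ma}, whose elementary transformations we use. Bundles with jumping lines of higher order, or with a pencil of jumping lines, were studied by Str\o mme \cite{St}; we claim no novelty for the properties of the divisor $D_2\subset M_n^\circ$ of Section 3 taken by itself.

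The paper is organized as follows. In the first section we describe the two kinds of nodes and recall what is known for quartics. In the second we recall Barth's normal form and study it near a reducible curve. The third contains the proofs of Theorems \ref{main} and \ref{severi}, and the fourth that of Theorem \ref{morley}.

\section{Nets of quadrics and jumping lines}

We refer to \cite{Ba} and \cite[\S1]{PT} for the following facts. For a semistable sheaf $E$, multiplication by a linear form $p$ gives a map
\[
Q(p)\colon H^1(E(-2))\to H^1(E(-1))
\]
of $n$-dimensional spaces, and $\beta(E)$ has equation $\det Q=0$. If $E$ is not locally free, $\beta(E)$ consists either of $n$ lines, or of $k\ge1$ lines and the curve of a bundle in $M^\circ_{n-k}$. So for $n\ge4$ the closed set
\[
Y_n=\beta(M_n\setminus M_n^\circ)
\]
consists of reducible curves and has codimension at least two in $\cB_n$. Over the open set of irreducible curves $\beta$ is finite.

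If $E$ is a bundle, Serre duality makes $Q$ a net of quadrics on $W=H^1(E(-2))$, and the corank of $Q(p)$ is the order of the line $p$. A point of corank $k$ has multiplicity at least $k$ on $\beta(E)$. At a point $p$ of corank one, let $w_p$ span $\ker Q(p)$. The differential of $\det Q$ at $p$ is a nonzero constant times the linear form $r\mapsto Q(r)(w_p,w_p)$.

\begin{lemma}\label{double}
A jumping line $\ell$ of order one is a singular point of $\beta(E)$ if and only if there is a surjection $E\to\cO_{2\ell}(-1)$.
\end{lemma}

\begin{proof}
Let $\sigma$ span $H^0(E(-1)|_\ell)$. It vanishes nowhere, and its coboundary $w\in W$ spans the kernel of the quadric corresponding to $\ell$. The point is singular if and only if $w\wedge w\in H^2(\cO(-4))$ is zero. This class is the image of $\sigma\wedge w|_\ell$ under the injective coboundary $H^1(\cO_\ell(-3))\to H^2(\cO(-4))$. Also $\sigma\wedge{}$ maps $H^1(E(-2)|_\ell)$ isomorphically onto $H^1(\cO_\ell(-3))$. So the condition is $w|_\ell=0$, which says that $\sigma$ extends to a section of $E(-1)|_{2\ell}$. Since $E\cong E^\vee$, such extensions give exactly the surjections $E\to\cO_{2\ell}(-1)$, up to scalars.
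\end{proof}

Consider a holomorphic family of curves, and a node $p$ of the central one. A local equation of the family has a unique critical point near $p$ on each fibre. Its critical value $s$ is a function on the base, well defined up to a unit. It is classical that, near a curve with $\delta$ nodes and no other singularity, the corresponding functions $s_1,\dots,s_\delta$ are part of a coordinate system on $|\cO(n)|$. There
\begin{equation}\label{local}
\Delta_n=\{s_1\cdots s_\delta=0\},\qquad V_{n,\delta}=\{s_1=\dots=s_\delta=0\}.
\end{equation}

\begin{lemma}\label{square}
In a family of nets of quadrics, let $p$ be a node of corank two of the central curve. Then $s=(\text{unit})\cdot t^2$ for a holomorphic function $t$, which vanishes exactly when the net has a point of corank two near $p$.
\end{lemma}

\begin{proof}
After splitting off an invertible block, the equation becomes $\alpha\gamma-\eta^2$, the determinant of a symmetric $2\times2$ matrix. On the central fibre this matrix vanishes at $p$, and its linear part is a nondegenerate pencil, because $p$ is a node. We diagonalize this pencil. Then $\alpha,\gamma$ are coordinates on the fibres, and $\eta_\alpha=\eta_\gamma=0$ at the central point. At the critical point we have $\gamma=2\eta\eta_\alpha$ and $\alpha=2\eta\eta_\gamma$. If $t$ is the value of $\eta$ there, then $s=(4\eta_\alpha\eta_\gamma-1)t^2$, and $t=0$ is equivalent to $\alpha=\gamma=\eta=0$ at that point.
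\end{proof}

We define the \emph{parameter} of a node to be $s$ if the node has order one, and $t$ if it has order two. By the lemma, a node with $ds\ne0$ has order one.

\begin{definition}\label{regular}
A bundle $E\in M_n^\circ$ is \emph{regular of type} $(\delta_1,\delta_2)$ if:

(a) the singularities of $\beta(E)$ are $\delta_1$ nodes of order one and $\delta_2$ nodes of order two;

(b) their parameters are part of a coordinate system of $M_n$ at $E$;

(c) the fibre of $\beta$ over $\beta(E)$ is the reduced point $E$.
\end{definition}

Since $\beta$ is proper, (c) means that $M_n\to\cB_n$ is an isomorphism over a neighbourhood of $\beta(E)$. The parameters therefore cut out a germ of manifold $\Sigma_E$ of dimension $4n-3-\delta_1-\delta_2$, all of whose points are regular of the same type. Note that a nodal curve of degree $n$ with fewer than $n-1$ nodes is irreducible.

\begin{prop}[\cite{PT}, \cite{OS}]\label{four}
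$M_4^\circ$ contains regular bundles of types $(0,0)$, $(0,1)$ and $(1,0)$.
\end{prop}

\begin{proof}
The general L\"uroth quartic is smooth and $\beta$ is birational, which gives type $(0,0)$.

The general quartic in each component of $\cB_4\cap\Delta_4$ has a single node (\cite[\S\S6--9]{PT}; see also the proof of \cite[Prop.~4.1]{OS}). It is proved in \cite[\S\S6--9]{PT} that the divisor of bundles with a line of order two has multiplicity two in $\beta^*\Delta_4$, and that its general point satisfies (c). By Lemma \ref{square} this gives type $(0,1)$.

By \cite[Theorem 0.1]{OS}, $\cB_4$ is smooth and transverse to $\Delta_4$ at the general point of the other component. There $\beta$ is an isomorphism, by Zariski's Main Theorem, and $ds\ne0$. This gives type $(1,0)$.
\end{proof}

\section{The symmetric representation of Barth curves}

Fix coordinates $(x:y:z)$ on the dual plane. Let $\A_n\subset|\cO(n)|$ be the affine open set of curves which miss $(0:0:1)$ and are transverse to $y=0$. We take their equations monic in $z$.

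Barth's theorem \cite{Ba} says that $E\mapsto Q$ is a bijection from the stable bundles whose curve misses $(0:0:1)$ to the $O(n)$-orbits of nets $zI+xA+yB$, where $A,B$ are symmetric, have no common eigenvector, and $T=[A,B]$ has rank two. Over $\A_n$ we can diagonalize $A$, so that
\[
A=\mathrm{diag}(a_1,\dots,a_n),\qquad B_{ii}=b_i,\qquad B_{ij}=\frac{T_{ij}}{a_i-a_j}\quad(i\ne j).
\]
Let $R_n$ be the irreducible affine variety of all $(a_i,b_i,T)$ with the $a_i$ distinct and $T$ skew-symmetric of rank at most two. The group $\Gamma$ of signed permutation matrices, modulo $\pm I$, acts on it.

There is no common eigenvector exactly when $T$ has no zero row. This defines a smooth open set $R_n^\circ$, on which $\Gamma$ acts freely. Indeed there $T_{ij}=\det(v_i,v_j)$ for nonzero vectors $v_i\in\C^2$, not all parallel, so the graph of nonzero entries of $T$ is connected. Barth's bijection is a morphism, and hence an isomorphism
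\[
M_n^\circ\cap\beta^{-1}(\A_n)\cong R_n^\circ/\Gamma .
\]

\begin{lemma}\label{finite}
The morphism $\det\colon R_n/\Gamma\to\A_n$ is finite.
\end{lemma}

\begin{proof}
For every sheaf in $\beta^{-1}(\A_n)$ the map $Q(0,0,1)$ is invertible, so $A$ and $B$ are defined as endomorphisms of $H^1(E(-2))$, compatibly with families. The traces of $A^kB$ and $A^kBA^lB$ are thus regular functions on $\beta^{-1}(\A_n)$. They are integral over $\cO(\A_n)$ because $\beta$ is proper. The integral equations hold on $R_n^\circ$, hence on $R_n$, where these traces are $\sum a_i^kb_i$ and $\sum a_i^ka_j^lB_{ij}^2$. The $a_i$ are integral, and the square of their Vandermonde determinant is a unit of $\cO(\A_n)$. So the $b_i$ and the $B_{ij}^2$ are integral too.
\end{proof}

In the rest of this section $m\ge4$, $n=m+1$, and $E\in M_m^\circ$ is a regular bundle, with net $Q$, whose curve $C$ has at most $m-3$ nodes. Call two smooth points $p,p'$ of $C$ \emph{conjugate} if $Q(r)(w_p,w_{p'})=0$ for all $r$. This is a closed condition, and no smooth point is conjugate to itself.

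\begin{lemma}\label{conj}
(i) The points of $C$ on a general line are pairwise non-conjugate.

(ii) The tangent line at a general $p\in C$ contains a point $p'\ne p$ of $C$ which is not conjugate to $p$.
\end{lemma}

\begin{proof}
The conjugate pairs form a proper closed subset of the irreducible surface of pairs of smooth points. This proves (i).

The Hessian meets $C$ in $3m(m-2)$ points. A node whose branches have contact $2+\epsilon_1$ and $2+\epsilon_2$ with their tangents absorbs $6+\epsilon_1+\epsilon_2$ of them, and this is at most $2m$ by B\'ezout. Since $2m(m-3)<3m(m-2)$, some smooth point $p_0$ is a flex. The tangent at a general point $p$ near $p_0$ meets $C$ at a further point $p'$ near $p_0$. As $(p_0,p_0)$ is not a conjugate pair, neither is $(p,p')$. So the constructible condition in (ii) holds for infinitely many $p$, hence for general $p$.
\end{proof}

Let $\Lambda$ be either a general line or a general tangent line of $C$, and choose the coordinates so that $C\cup\Lambda\in\A_n$. Let $h=z+ax+by$ be the equation of $\Lambda$. Write $Q=zI+xA+yB$ in normal form, and put
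\[
f=\det Q,\qquad \tilde A=A-aI,\qquad\tilde B=B-bI,\qquad P=\mathrm{Im}\,T\cong\C^2.
\]
The matrix $\tilde A$ is invertible. The block diagonal net $Q\oplus(h)$ is a point $\rho\in R_n$.

Bordering $T$ by a column $v$ gives a skew matrix of rank two if and only if $v\in P$. So, trivializing the planes $P$ near $E$, we get coordinates $(u,h,v)$ on $R_n$ near $\rho$, where $u\in M_m^\circ$ is near $E$, the line $h$ varies near $\Lambda$, and $v\in P$. The points with $v\ne0$ lie in $R_n^\circ$. The stabilizer of $\rho$ in $\Gamma$ acts by $v\mapsto\pm v$. Expanding the bordered determinant, we find that the curve of $(u,h,v)$ has equation
\begin{equation}\label{border}
F=f_u\,h-\Phi(v^2),\qquad \Phi(v^2)=y^2\;{}^tv\,\tilde A^{-1}(\mathrm{adj}\,Q)\tilde A^{-1}v .
\end{equation}
Here $\Phi$ is linear on $S^2P$ and depends holomorphically on $(u,h)$.

For $p\in C\cap\Lambda$ define $\lambda_p\in P^\vee$ by $\lambda_p(v)={}^tw_p\tilde A^{-1}v$. On the smooth locus of $C$ the matrix $\mathrm{adj}\,Q$ is locally a unit times $w\,{}^tw$, where $w$ generates the kernel of $Q$. So $\lambda$ is defined on the scheme $C\cap\Lambda$, and on this scheme
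\begin{equation}\label{lambda}
\Phi(v^2)=(\text{unit})\cdot\lambda(v)^2 .
\end{equation}

\begin{lemma}\label{directions}
All the $\lambda_p$ are nonzero, and they are pairwise independent if $\Lambda$ is transverse to $C$. In both cases $\Phi$ induces an injection $S^2P\to H^0(\cO_{C\cap\Lambda}(n))$.
\end{lemma}

\begin{proof}
The points of $C\cap\Lambda$ can be written $p=(x:1:z)$, and then $Q(p)=x\tilde A+\tilde B$. If $\lambda_p=0$, then
\[
\tilde A\,Q(p)\tilde A^{-1}w_p=T\tilde A^{-1}w_p+Q(p)w_p=0 .
\]
So $w_p$ is an eigenvector of $A$, hence a multiple of a coordinate vector, and $Tw_p=0$. This is impossible, since $T$ has no zero column.

The matrix $T$ induces a symplectic form on $P^\vee=\C^m/\ker T$. From $\tilde Bw_p=-x\tilde Aw_p$ we get
\begin{equation}\label{pairing}
\langle\lambda_p,\lambda_{p'}\rangle={}^tw_p\tilde A^{-1}[\tilde A,\tilde B]\tilde A^{-1}w_{p'}=(x'-x)\,{}^tw_pw_{p'} .
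\end{equation}
For $p\ne p'$ the linear form $r\mapsto Q(r)(w_p,w_{p'})$ vanishes at $p$ and $p'$, hence on $\Lambda$. Its value at $(0,0,1)$ is ${}^tw_pw_{p'}$. Therefore $\lambda_p,\lambda_{p'}$ are independent if and only if $p,p'$ are not conjugate. By Lemma \ref{conj}(i) they are independent in the transverse case.

Suppose that $\Lambda$ is tangent at $p$. Then $r\mapsto Q(r)(w_p,w_p)$ is an equation of $\Lambda$, so ${}^tw_pw_p\ne0$. Apply (\ref{pairing}) to the $\C[\varepsilon]/(\varepsilon^2)$-valued point $p'$ of $C\cap\Lambda$ with $x'=x+\varepsilon$. It shows that $\lambda\colon C\cap\Lambda\to\PP(P^\vee)$ embeds the double point at $p$. By Lemma \ref{conj}(ii), some other point has an image different from that of $p$.

In both cases the image of $\lambda$ has length at least three, so no nonzero binary quadratic form vanishes on it. We conclude by (\ref{lambda}).
\end{proof}

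\begin{prop}\label{embedding}
Assume that $C\cup\Lambda\notin\beta(M_n^\circ)$. Then every point of $R_n^\circ$ near $\rho$ whose curve is irreducible gives a bundle satisfying condition (c) of Definition \ref{regular}.
\end{prop}

\begin{proof}
Consider a point of $R_n$ over $C\cup\Lambda$. Its skew matrix has a zero row by assumption. Each zero row splits off a line, and $C$ is irreducible, so there is exactly one. The remaining block is a point of $R_m^\circ$ with curve $C$, and it represents $E$ because $E$ is regular. Thus the fibre of $R_n/\Gamma\to\A_n$ is supported at the image of $\rho$.

The tangent space of $R_n/\Gamma$ there is $T_EM_m\oplus\C^2\oplus S^2P$. By (\ref{border}) the differential sends $(\dot u,\dot h,q)$ to $\dot fh+f\dot h-\Phi(q)$. If this vanishes, restriction to $C\cap\Lambda$ gives $q=0$. Then $h$ divides $\dot h$, which does not involve $z$. So $\dot h=0$ and $\dot f=0$, and finally $\dot u=0$ because $E$ is regular.

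By Lemma \ref{finite}, $R_n/\Gamma\to\A_n$ is therefore a closed immersion over a neighbourhood of $C\cup\Lambda$. The fibre of $\beta$ over an irreducible curve of $\A_n$ lies in $R_n^\circ/\Gamma$, and the statement follows.
\end{proof}

\section{Proofs of the main results}

We first need to verify the assumption of Proposition \ref{embedding}. Part (i) of the next lemma is due to Str\o mme \cite{St}. We include its proof because (ii) depends on it.

\begin{lemma}\label{pencil}
(i) The bundles in $M_n^\circ$ whose curve contains a line form a set of dimension at most $3n-2$.

(ii) Those whose curve is reduced, and contains a line not transverse to the residual curve, form a set of dimension at most $3n-3$.
\end{lemma}

\begin{proof}
Suppose that the general line through $o\in\PP^2$ has order $k\ge1$ for $E$. Let $\pi$ be the blow-up of $o$, with exceptional curve $\Xi$, and let $H$ be the class of a line. The subbundles $\cO(k)$ on the lines through $o$ give an exact sequence
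\[
0\to N\to\pi^*E\to\mathcal I_Z\otimes N^{-1}\to0,\qquad N=\cO(-dH+e\Xi),\quad e=d+k,
\]
with $Z$ finite of length $|Z|=n-e^2+d^2$. It defines a section $\sigma$ of $E(d)$, so $d\ge1$ by stability, and $\sigma$ vanishes to order $e$ at $o$. We have $h^0(N^2)=h^2(N^2)=0$. Hence
\[
h^1(N^2)=2(e^2-d^2)+3d-e-1,
\]
and the space of extensions has dimension $|Z|+h^1(N^2)$. For given $d,k$, the choices of $o$, of $Z$ and of the extension up to scalars form an irreducible variety of dimension
\[
2+3|Z|+h^1(N^2)-1=3n-2d(k-1)-k(k+1).
\]
This is at most $3n-2$, with equality only if $k=1$, which proves (i).

For (ii) it suffices to show that, for $k=1$ and general choices, $n-1$ distinct lines through $o$ are singular points of $\beta(E)$. The points of $Z$ give $n-2d-1$ distinct lines. On each of them $\sigma$ has at least $d+2$ zeros, so they have order at least two.

Since $H^2(N^2(-\Xi))=0$, the map $H^1(N^2)\to H^1(N^2|_\Xi)$ is onto. So, for given $Z$, the leading term of $\sigma$ at $o$ is a general pair of binary forms of degree $e$. The corresponding map $\Xi\to\PP^1$ has $2e-2=2d$ distinct ramification points, and their lines miss $Z$.

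Let $\ell=\{\eta=0\}$ be one of these lines, where $\xi,\eta$ are affine coordinates centred at $o$. In a suitable frame $\sigma=(\sigma_1,\sigma_2)$, where $\sigma_1$ contains the monomial $\xi^e$ and $\sigma_2\in(\eta^2,\xi^e\eta,\xi^{e+1})$. Modulo $\eta^2$ both $\xi^e\eta$ and $\xi^{e+1}$ are multiples of $\sigma_1$, and hence so is $\sigma_2$. As $\sigma$ has no other zero on $\ell$, the subbundle $\cO_\ell(1)\subset E|_\ell$ extends to a line subbundle of $E|_{2\ell}$. The quotient is $\cO_{2\ell}(-1)$, because $\mathrm{Pic}(2\ell)=\mathrm{Pic}(\ell)$. By Lemma \ref{double}, $\ell$ is a singular point. In total we have found $(n-2d-1)+2d=n-1$ of them.
\end{proof}

\begin{theorem}\label{existence}
If $n\ge4$ and $\delta_1+\delta_2\le n-3$, then $M_n^\circ$ contains a regular bundle of type $(\delta_1,\delta_2)$.
\end{theorem}

\begin{proof}
The case $n=4$ is Proposition \ref{four}. Let $E\in M_m^\circ$ be regular of type $(\delta_1,\delta_2)$, with $m\ge4$ and $\delta_1+\delta_2\le m-3$, and put $n=m+1$. It is enough to construct regular bundles in $M_n^\circ$ of the three types
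\[
(\delta_1,\delta_2),\qquad(\delta_1,\delta_2+1),\qquad(\delta_1+1,\delta_2).
\]

We have $\dim\Sigma_E\ge3m$. As $E$ moves in $\Sigma_E$, the curves $C\cup\Lambda$ therefore fill a family of dimension at least $3n-1$ if $\Lambda$ is a general line, and at least $3n-2$ if it is a general tangent. By Lemma \ref{pencil} we may assume in both cases that $C\cup\Lambda\notin\beta(M_n^\circ)$. By Proposition \ref{embedding} it remains to find points $(u,h,v)$ arbitrarily close to $\rho$, with $v\ne0$, which satisfy (a) and (b). Their curves will be irreducible, since they have at most $n-3$ nodes.

The nodes of $C$ are not on $\Lambda$. On $\{v=0\}$ their parameters for the family (\ref{border}) are unit multiples of their parameters on $M_m$. So they have independent differentials and cut out a submanifold $\Sigma'$, with coordinates $(u',h,v)$, $u'\in\Sigma_E$. It is invariant under $v\mapsto-v$. Hence along $\Sigma'$ we have
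\begin{equation}\label{even}
u=u'+O(|v|^2).
\end{equation}

Next let $p_i$ be a transverse intersection of $C$ and $\Lambda$. It is a node of corank two of $Q\oplus(h)$. The critical value $s_i$ of $F$ near $p_i$ vanishes identically on $\{v=0\}$. By (\ref{border}) and (\ref{lambda}),
\begin{equation}\label{newnodes}
s_i=c_i\lambda_{p_i}(v)^2+o(|v|^2),\qquad c_i\ne0,
\end{equation}
as $(u,h,v)\to\rho$. So the differential at $\rho$ of its parameter $t_i$ is a nonzero multiple of $\lambda_{p_i}$.

\emph{Transverse case.} By Lemma \ref{directions} the equations $t_i=0$, $i=1,\dots,m$, define smooth and pairwise transverse hypersurfaces in $\Sigma'$. All of them contain $\{v=0\}$. A point of $\Sigma'$ on none of them satisfies (a) and (b) with type $(\delta_1,\delta_2)$. A point on exactly one of them does so with type $(\delta_1,\delta_2+1)$.

\emph{Tangent case.} Now $C\cup\Lambda$ has a tacnode at the point of contact $p$. In the chart $y=1$ choose local coordinates $\xi,\eta$ at $p$, of weights $1,2$, such that
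\[
f=\eta,\qquad h=\alpha\eta-\xi^2+(\text{terms of weight}\ge3),\qquad\alpha\ne0.
\]
Choose $v_0\in P$ on which none of $\lambda_p,\lambda_{p_i}$ vanishes, so that $\phi=\Phi(v_0^2)(p)\ne0$. Consider the points of $\Sigma'$ with coordinates $(E,\ h+\varepsilon^2\kappa y,\ \varepsilon^2v_0)$, and put $\xi=\varepsilon X$, $\eta=\varepsilon^2Y$. By (\ref{border}) and (\ref{even}), $\varepsilon^{-4}F$ is holomorphic in $(\varepsilon,\kappa,X,Y)$, and for $\varepsilon=0$ it equals
\[
Y(\kappa+\alpha Y-X^2)-\phi .
\]
For $\kappa\ne0$ this polynomial has three nondegenerate critical points. Two are $(\pm\sqrt\kappa,0)$, with value $-\phi$. The third is $(0,-\kappa/2\alpha)$, with value $-\kappa^2/4\alpha-\phi$. They persist for small $\varepsilon\neq0$, and they are all the critical points of $F$ near $p$, since a tacnode has Milnor number three.

The third value has a simple zero $\kappa_0\ne0$. By the implicit function theorem there is $\kappa(\varepsilon)$ near $\kappa_0$ for which the curve $F=0$ has exactly one singular point near $p$. It is a node, and its critical value $s$ satisfies $\partial s/\partial\kappa\ne0$. So this node has order one, and $ds$ is nonzero on $\Sigma'$. By (\ref{newnodes}) the curve is smooth near the points $p_i$. Thus (a) and (b) hold with type $(\delta_1+1,\delta_2)$.
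\end{proof}

\begin{proof}[Proof of Theorem \ref{severi}]
Let $E$ be regular of type $(\delta-j,j)$. Near $\beta(E)$ the variety $\cB_n$ is isomorphic to $M_n$, hence smooth. By (\ref{local}) and Lemma \ref{square}, the ideal of $\cB_n\cap V_{n,\delta}$ in $\cB_n$ is
\[
(s_1,\dots,s_{\delta-j},\,t_1^2,\dots,t_j^2),
\]
where the $s_i$ and the $t_i$ are part of a coordinate system.
\end{proof}

\begin{remark}
The bound in Theorem \ref{existence} cannot be raised for $n=4$. At the curve of a regular bundle of type $(0,2)$, the hypersurface $\cB_4$ would be smooth, and its tangent space would lie in the codimension two space $ds_1=ds_2=0$.
\end{remark}

We turn to the global part of Theorem \ref{main}. For $k=1,2$ let $D_k$ be the closure in $M_n^\circ$ of the set of bundles whose curve has a singular point which is a jumping line of order exactly $k$.

\begin{prop}\label{irreducible}
For $n\ge4$, $D_1$ and $D_2$ are distinct irreducible divisors, and $\beta^*\Delta_n=D_1+2D_2$ on $M_n^\circ$.
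\end{prop}

\begin{proof}
Fix a line $\ell$, and put $\mu=3-k$, $Z=\mu\ell$. The line $\ell$ is a singular point of $\beta(E)$ and has order $k$ if and only if there is a surjection $E\to\cO_Z(-k)$. For $k=1$ this follows from Lemma \ref{double}, and for $k=2$ it is clear. Since $PGL(3)$ is connected, $D_k$ is irreducible if these bundles form an irreducible family.

The kernel $G$ of such a surjection is a rank two bundle whose Chern classes depend only on $n$ and $k$. There are exact sequences
\[
0\to E(-\mu)\to G\stackrel{\psi}{\to}\cO_Z(k)\to0,\qquad
0\to\cO_\ell(-3)\to G|_\ell\to\cO_\ell(k)\to0 .
\]
The second gives $H^1(G^\vee(k)|_\ell)=H^1(G^\vee(k-1)|_\ell)=0$, and so
\begin{equation}\label{vanish}
H^1(G^\vee(k)|_Z)=0 .
\end{equation}
A nonzero map $G\to G(-2)$ would induce a nonzero map $E(-\mu)\to E(-2)$. By stability this forces $\mu=2$, and the latter map is an isomorphism. Then $G\to G(-2)$ would be injective, which is absurd. By Serre duality $\mathrm{Ext}^2(G,G(-1))=0$, that is, $G$ is prioritary.

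By a theorem of Hirschowitz and Laszlo \cite{HL}, the stack of prioritary sheaves on $\PP^2$ with given rank and Chern classes is irreducible. Over the open substack of bundles satisfying (\ref{vanish}), the spaces $\mathrm{Hom}(G,\cO_Z(k))$ form a vector bundle. The pairs $(G,\psi)$ with $\psi$ surjective and $\ker\psi$ stable are open in its total space. For each such pair, $E=(\ker\psi)(\mu)$ belongs to $M_n^\circ$ and contains $G$ with quotient $\cO_Z(-k)$. So our bundles are exactly the image of an irreducible stack, and $D_k$ is irreducible.

For a stable bundle $\mathrm{Ext}^2(E,E(-1))=0$, so the restriction map from deformations of $E$ to deformations of $E|_\ell$ is smooth. The bundles for which $\ell$ has order $k$ thus have codimension $h^1(\mathcal{E}nd\,E|_\ell)=2k-1$. Letting $\ell$ vary, those with a line of order at least three have codimension at least three. Hence every component of the divisor $\beta^*\Delta_n$ is one of $D_1$, $D_2$.

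Near a regular bundle of type $(1,0)$ this divisor is $\{s=0\}$, it is reduced, and there are no lines of order two. Near a regular bundle of type $(0,1)$ it is $\{t^2=0\}$, with $dt\ne0$, and there are no singular points of order one. Both types exist by Theorem \ref{existence}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The intersection $\cB_n\cap\Delta_n$ has pure codimension one in $\cB_n$, so none of its components lies in $Y_n$. It is therefore the union of the closures $\cL_i$ of $\beta(D_i)$. Each $D_i$ contains a regular bundle with a single node, of order $i$, and $\beta$ is an isomorphism over a neighbourhood of its curve. So $\cL_1$ and $\cL_2$ are distinct divisors of $\cB_n$, birational to $D_1$ and $D_2$. All the assertions except the degrees now follow from Proposition \ref{irreducible}.

For the degrees we use the analogue of Salmon's invariant $I$ of nets of quadrics in $\PP^3$ (see \cite[\S2]{OS}). The quadrics of corank at least two form an irreducible subvariety of $\PP(S^2W^\vee)$ of codimension three and degree $\binom{n+1}3$ \cite{HT}. Its Chow form is an irreducible polynomial $I(Q)$ on the space of nets, of degree $3\binom{n+1}{3}=n(n^2-1)/2$. It vanishes exactly when some $Q(p)$, $p\neq0$, has corank at least two.

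A change of basis $g$ of $W$ multiplies $I$ by $(\det g)^{n^2-1}$ and $\det Q$ by $(\det g)^2$. So $I^2$ defines a section of $\beta^*\cO(n^2-1)$ on $M_n^\circ$, whose divisor is supported on $D_2$. Near the net of a regular bundle of type $(0,1)$, the functions $I$ and $t$ are reduced equations of the same hypersurface in the space of nets, by Lemma \ref{square}. Since $t$ restricts to a coordinate on $M_n^\circ$, the divisor of our section is exactly $2D_2$.

Over $U=\cB_n\setminus Y_n$ the morphism $\beta$ is proper and birational, and $\beta^{-1}(U)\subset M_n^\circ$. Pushing forward, we get
\[
2[\cL_2]=(n^2-1)\,c_1(\cO(1))\cap[\cB_n]
\]
in the Chow group $A_{4n-4}(U)$. This group equals $A_{4n-4}(\cB_n)$, because $\dim Y_n\le4n-5$. Hence $\deg\cL_2=\frac12(n^2-1)q_{4n-3}$. By B\'ezout's theorem,
\[
\deg\cL_1=\bigl(3(n-1)^2-(n^2-1)\bigr)q_{4n-3}=2(n-1)(n-2)\,q_{4n-3}.\qedhere
\]
\end{proof}

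\section{The L\"uroth invariant modulo the discriminant}

In this section $n=4$. Let
\[
\widetilde\Delta=\{(C,p):\ p\in\mathrm{Sing}\,C\}\subset\PP^{14}\times\PP^{2\vee}.
\]
It is a $\PP^{11}$-bundle over the plane and maps birationally onto $\Delta_4$. No divisor is contracted, since the pairs with $C$ non-reduced form a set of dimension $8$. Hence the divisor of $L$ on $\widetilde\Delta$ is $\widetilde\cL_1+2\widetilde\cL_2$, where $\widetilde\cL_i$ is the strict transform of $\cL_i$. We shall show that these divisors distinguish between two singular points of the same quartic.

In coordinates with $p=(0:0:1)$, the equation of $C$ is $z^2f_2+zf_3+f_4$, with $f_i$ a form of degree $i$ in $x,y$. Let $\Omega\subset\widetilde\Delta$ be the open set where the resultant of $f_2$ and $f_3$ is nonzero. On $\Omega$ there is a unique linear form $l(x,y)$ such that $f_2$ divides $f_4+lf_3$. Replacing $z$ by $z+l$ and renaming $f_3$, we bring the equation to the form
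\begin{equation}\label{normal}
(z^2+g_2)f_2+zf_3 ,
\end{equation}
with $g_2$ a binary quadratic form. The vanishing of the discriminant of $g_2$ does not depend on the coordinates. It defines an irreducible hypersurface $K\subset\Omega$.

\begin{lemma}\label{K}
$K$ is one of the two divisors $\widetilde\cL_i\cap\Omega$.
\end{lemma}

\begin{proof}
It is enough to show that $L$ vanishes on $K$. At a general point of $K$ write $f_3=\ell_0\ell_1\ell_2$ and $z^2+g_2=\ell_3\ell_4$, with $\ell_3+\ell_4=2z$. The form $f_2$ is a linear combination of $\ell_0\ell_1$, $\ell_0\ell_2$, $\ell_1\ell_2$. So (\ref{normal}) is a linear combination of the five products $\prod_{j\ne k}\ell_j$. It is therefore a limit of quartics circumscribed to complete pentalaterals.
\end{proof}

These are the quartics with three concurrent lines of \cite[Remark 3.3]{OS}, so that $i=2$, but we do not need this.

\begin{proof}[Proof of Theorem \ref{morley}]
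The divisor of $G$ on $\widetilde\Delta$ is $a\widetilde\cL_1+b\widetilde\cL_2$ for some $a,b\ge0$. If $b=2a$, then $G/L^a$ has neither zeros nor poles on $\widetilde\Delta$. So $\deg G=54a$ and the quotient is constant, as required. Assume that $b\ne2a$.

Let $S$ be the variety of triples $(C,p,p')$, where $p\ne p'$ are singular points of $C$. It is a $\PP^8$-bundle over the space of pairs of distinct points, and it has two projections $\pi,\pi'$ to $\widetilde\Delta$. Its image in $\PP^{14}$ is irreducible of dimension $12$. The $\cL_i$ also have dimension $12$, and their general members have only one singular point. So neither $L$ nor $G$ vanishes identically on $S$.

The pull-backs of $L$ by $\pi$ and by $\pi'$ coincide, and so do those of $G$. On $\widetilde\Delta$ we have
\[
\mathrm{div}(G^2/L^b)=(2a-b)\widetilde\cL_1,\qquad\mathrm{div}(G/L^a)=(b-2a)\widetilde\cL_2 .
\]
It follows that $\pi^*\widetilde\cL_i=\pi'^*\widetilde\cL_i$ for $i=1,2$. By Lemma \ref{K}, if $(C,p)\in K$ and $(C,p')\in\Omega$, then $(C,p')\in K$.

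Now let $C$ be the quartic
\[
(z-x)^2(x^2+xy+y^2)-zy^2(x+y)=0,
\]
which is singular at $p=(0:0:1)$ and at $p'=(1:0:1)$. Its equation has the form (\ref{normal}) with
\[
g_2=x^2,\qquad f_2=x^2+xy+y^2,\qquad f_3=-2xf_2-y^2(x+y),
\]
so $(C,p)\in K$. In the coordinates $X=z-x$, $Y=y$, $Z=2x+y-z$ we have $p'=(0:0:1)$, and the equation becomes
\[
(Z^2+X^2-XY)(X^2-Y^2)+Z(2X^3-X^2Y-3XY^2+Y^3)=0 .
\]
The binary cubic takes the value $-1$ at $(1,\pm1)$, so $(C,p')\in\Omega$. But $X^2-XY$ is not a square, so $(C,p')\notin K$. This contradiction proves the theorem.
\end{proof}

\end{document}
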